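# Short proofs of the Wang–Yao theorems on Julia limiting directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yao proved that every nonempty compact set of directions is the set of limiting directions of a Julia set. This holds both for an entire function of infinite lower order and for a meromorphic function of any prescribed order. We give a one-page proof using two explicit series. We also give an independent short proof of their theorem that transcendental directions are Julia limiting directions, including its measure bound. We use no approximation theorem, no theory of wandering domains and no spread relation.

## 1. Introduction

Let $f$ be a transcendental entire or meromorphic function, with Fatou set $F(f)$ and Julia set $J(f)=\mathbb C\setminus F(f)$. Directions are points of the unit circle $\mathbb T$. A sequence $z_n\to\infty$ *has direction* $\omega$ if $z_n/|z_n|\to\omega$.

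- $L(f)$, the set of *Julia limiting directions*, consists of the directions of sequences in $J(f)$.
- $TD(f)$, the set of *transcendental directions*, consists of the directions of sequences with $\log|f(z_n)|/\log|z_n|\to+\infty$.

Both sets are closed. We write $M(r,f)=\max_{|z|=r}|f(z)|\le\infty$, and $T=m+N$ for the Nevanlinna characteristic. The order $\rho(f)$ and the lower order $\mu(f)$ are the upper and lower limits of $\log T(r,f)/\log r$. The deficiency is $\delta(\infty,f)=1-\limsup N(r,f)/T(r,f)$.

As in [WY], a *direct tract* is an unbounded simply connected domain $D$ such that $f$ is holomorphic in $D$ and, for some $R>0$, $|f|>R$ in $D$ and $|f|=R$ on $\partial D$.

We prove the two general results of Wang and Yao, Theorems 1 and 3 in the arXiv text of [WY]. Their other two theorems give particular finite-order examples and are not treated here.

**Theorem A.** *Let $E\subset\mathbb T$ be nonempty and compact, and let $\rho\in[0,\infty]$. There are a transcendental entire function $f$ of infinite lower order and a transcendental meromorphic function $g$ of order $\rho$, with poles, such that $L(f)=L(g)=E$.*

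**Theorem B.** *Let $f$ be a transcendental entire or meromorphic function.*

1. *If $M(r,f)/r\to\infty$ (in particular, if $f$ is entire), or if $f$ has a direct tract, then $TD(f)\subset L(f)$.*
2. *If $\mu=\mu(f)<\infty$ and $\delta=\delta(\infty,f)>0$, then $TD(f)\cap L(f)$ contains an arc of length*
$$\min\Big\{2\pi,\ \frac4\mu\arcsin\sqrt{\delta/2}\Big\}.$$

For $\mu=0$ the minimum means $2\pi$.

### Previous proofs

Qiao [Q] introduced $L(f)$ and found an arc of the above length in $L(f)$ for entire $f$. Measure bounds for meromorphic $f$ were given in [ZWH] and [QW].

Wang and Yao derive the inclusion $TD(f)\subset L(f)$ from Qiao's sector lemma and from the theorems of Bergweiler, Rippon and Stallard on Baker wandering domains [BRS, Theorems 5.1 and 5.3]. Their measure bound uses Baernstein's spread relation [Ba]. For Theorem A they sum rotated copies of a function from Hayman's book, choose the coefficients inductively to control overlaps, and then apply the inclusion. Their Theorem A therefore also rests on the theory of wandering domains.

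Recently Huang, Wang and Yao [HWY] realized every $E$ within the Eremenko–Lyubich class, a refinement we do not address. Their entire function is built from inductively chosen disjoint half-strips, Rempe's approximation theorem, and a stability result for logarithmic tracts.

### What is new

The contribution is the proofs.

For Theorem A we keep the outline of [WY]: rotated strip functions, poles on prescribed rays, and an invariant disc. Three changes remove most of the work.

- We use a strip function that attains its maximum modulus on the positive axis. The fixed weights $3^{-n}$ then work for every $E$, however the strips overlap. No induction is needed.
- The sum grows doubly exponentially on the chosen rays. One application of Schottky's theorem then replaces Theorem B and all the dynamics behind it.
- We use simple poles with small residues instead of poles of rapidly growing multiplicity. The order can then be read off from the number of poles.

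For Theorem B, a triangle inequality in the hyperbolic metric replaces the wandering domain theorems, and a direct differential inequality replaces the spread relation. Our statement is slightly stronger than that of [WY], which assumes that $f$ is entire or has a direct tract, and bounds only the measure of $L(f)$.

### Facts used

Besides textbook function theory, we use only the following.

**Iteration** [Be, §2]. The set $J(f)$ is closed and unbounded and contains the poles, and $f(F(f))\subset F(f)$.

**The characteristic** [H, Ch. 1]. The function $T(r,f)$ is nondecreasing, and $T(r,f)/\log r\to\infty$ for transcendental $f$. For entire $f$, $\log M(r,f)\le 3T(2r,f)$.

**Schottky's theorem** [A, Ch. 1]. If $h$ is holomorphic in the unit disc $\mathbb D$ and omits $0$ and $1$, then
$$\log|h(\zeta)|\le\big(7+\log^+|h(0)|\big)\frac{1+|\zeta|}{1-|\zeta|}.\tag{1}$$

## 2. Proof of Theorem A

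We use the classical integral popularized by Newman [N], together with a half-strip:
$$\Phi(z)=\int_0^\infty e^{zt}\,t^{-t}\,dt,\qquad H=\{x+iy:\ x\ge1,\ |y|\le3\}.$$
The integral converges locally uniformly, so $\Phi$ is entire.

**Lemma.**

- (a) $|\Phi(z)|\le\Phi(|z|)$ *for all $z$.*
- (b) $\Phi(r)\ge\exp(e^{r-1})-1$ *for real $r$.*
- (c) $|\Phi(z)|\le\Phi(1)$ *for $z\notin H$.*

*Proof.* Write $z=x+iy$. Then $|\Phi(z)|\le\Phi(x)$, and $\Phi$ increases on $\mathbb R$. This gives (a), and it gives (c) for $x\le1$. For $0<t<e^{r-1}$ we have $e^{rt}t^{-t}\ge e^t$. This gives (b), and in particular $\Phi(1)>1$.

By symmetry it remains to prove (c) for $y>3$. For $t=se^{i\alpha}$ with $0\le\alpha\le\pi/2$,
$$|e^{zt}t^{-t}|=\exp\big(-s[(\log s-x)\cos\alpha+(y-\alpha)\sin\alpha]\big).$$
This is bounded near $t=0$, and it is at most $e^{-s}$ if $\alpha=\pi/2$ or $\log s\ge x+1$. So we may turn the path of integration onto the positive imaginary axis, which gives $|\Phi(z)|\le\int_0^\infty e^{-s}ds=1$. ∎

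Put $X=\{\omega z:\omega\in E,\ z\in H\}$. This closed set misses $\mathbb D$, and all directions of sequences in $X$ lie in $E$. If a meromorphic function $h$ satisfies $|h|<1$ off $X$, then all its iterates map $\mathbb C\setminus X$ into $\mathbb D$, so $J(h)\subset X$. Thus
$$|h|<1\text{ off }X\quad\Longrightarrow\quad L(h)\subset E.\tag{2}$$

### The entire function

Let $\omega_1,\omega_2,\dots$ be a finite or infinite sequence of distinct points of $E$ that is dense in $E$. Define
$$f(z)=\frac1{\Phi(1)}\sum_{n}3^{-n}\,\Phi(z/\omega_n).$$
By (a), $f$ is entire. By (c), $|f|\le\frac12$ off $X$, so $L(f)\subset E$ by (2).

Fix $n$ and let $z=r\omega_n$ with $r$ large. For $k<n$ we have $z/\omega_k\notin H$, so (c) bounds the earlier terms. By (a), the later terms together are at most half of the $n$th. Hence
$$|f(r\omega_n)|\ge\frac{\Phi(r)}{2\cdot3^n\,\Phi(1)}-\frac12.$$
By (b),
$$\log|f(r\omega_n)|\ge e^{r-2}\qquad\text{for all large }r.\tag{3}$$
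So $f$ is transcendental and has infinite lower order.

Suppose that $\omega_n\notin L(f)$. Then, for large $R$ and $p$, the function
$$\sigma(\zeta)=\omega_n\Big(R+\Big(\frac{1+\zeta}{1-\zeta}\Big)^{1/p}\Big)$$
maps $\mathbb D$ onto a sector contained in $F(f)$. Take distinct $a,b\in J(f)$. The function $(f\circ\sigma-a)/(b-a)$ omits $0$ and $1$. Applying (1) with $0\le\zeta<1$ gives $\log|f(r\omega_n)|\le Cr^p$ for large $r$, contrary to (3).

Thus every $\omega_n$ lies in the closed set $L(f)$, and $L(f)=E$.

### The meromorphic function

Let $(\eta_n)_{n\ge1}$ be a sequence in $E$ in which every $\omega_k$ occurs infinitely often. Define
$$g(z)=\sum_{n=1}^\infty\frac{4^{-n}}{z-r_n\eta_n},\qquad 
r_n=\begin{cases}2^n,&\rho=0,\\ 1+n^{1/\rho},&0<\rho<\infty,\\ 2+\log n,&\rho=\infty.\end{cases}$$
The $r_n$ increase strictly to $\infty$. So $g$ is a transcendental meromorphic function with simple poles $r_n\eta_n$. The poles lie in $J(g)$, which gives $E\subset L(g)$.

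The discs $|z-r_n\eta_n|\le2^{-n}$ lie in $X$, and outside them $|g|<\sum 2^{-n}=1$. By (2), $L(g)=E$.

The diameters of these discs add up to $2$. So every interval $[r,r+3]$ contains an $s$ such that the circle $|z|=s$ misses all of them. Then $m(s,g)=0$, and
$$N(r,g)\le T(r,g)\le T(s,g)=N(s,g)\le N(r+3,g).$$
Let $n(r)$ be the number of poles in $|z|\le r$. For $r\ge 1$ we have $n(r/2)\log2\le N(r,g)\le n(r)\log r$. By the choice of $r_n$, $\log n(r)/\log r\to\rho$. Hence $g$ has order $\rho$, and Theorem A is proved. ∎

## 3. Proof of Theorem B(1)

Write $F=F(f)$ and $J=J(f)$. Let $d$ be the hyperbolic distance, of curvature $-1$, in the components of $F$. By the Schwarz–Pick lemma, $f$ does not increase $d$, and the density of the metric at $z$ is at most $2/\operatorname{dist}(z,J)$.

Fix $a\in J$. For every $K$ there is $K'\ge1$ such that, for all $b\in J$ with $|b|>2|a|$,
$$|z|\le2|b|\ \text{ and }\ d(z,w)\le K\quad\Longrightarrow\quad|w|\le K'|b|.\tag{4}$$
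To see this, take a universal covering $\tau$ from $\mathbb D$ onto the component containing $z$, with $\tau(0)=z$. Then $w=\tau(\zeta)$ for some $\zeta$ with $(1+|\zeta|)/(1-|\zeta|)\le e^K$. Apply (1) to $h=(\tau-a)/(b-a)$, which satisfies $|h(0)|\le5$.

Suppose now that $\omega\in TD(f)\setminus L(f)$, and let $(z_n)$ be as in the definition of $TD(f)$. Some component $U$ of $F$ contains a truncated sector
$$S=\{z:\ |z|>R_0,\ |\arg(z/\omega)|<\varepsilon\}.$$
We may assume that all $z_n$ lie in $S$. The density is $O(1/|z|)$ in a smaller sector, so
$$d(f(z_1),f(z_n))\le d(z_1,z_n)=O(\log|z_n|).\tag{5}$$

**Case 1: $J$ meets the annulus $r\le|z|\le4r$ for every large $r$.**

By (4) with $K=1$, for all large $r$ the conditions $|z|\le r$ and $d(z,w)\le1$ imply $|w|\le4K'r$. By (5), we can go from $f(z_1)$ to $f(z_n)$ in $O(\log|z_n|)$ steps of hyperbolic length at most $1$. Hence $\log^+|f(z_n)|=O(\log|z_n|)$, contrary to the choice of $(z_n)$.

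**Case 2: $J$ misses this annulus for arbitrarily large $r$.**

For such $r$, take a point $b$ of largest modulus in $J\cap\{|z|\le r\}$. Since $J$ is unbounded, we obtain arbitrarily large $b\in J$ with $\{|b|<|z|<4|b|\}\subset F$. The circle $\gamma=\{|z|=2|b|\}$ has Euclidean distance at least $|b|$ from $J$, so its hyperbolic length is at most $8\pi$. For large $b$ it meets $S$, and therefore lies in $U$.

*Assume first that $M(r,f)/r\to\infty$.* The connected set $f(U)\subset F$ is unbounded, since it contains the points $f(z_n)$. So it meets $\gamma$ for large $b$, and hence $f(U)\subset U$.

Choose $z\in\gamma$ with $|f(z)|=M(2|b|,f)$. For large $b$, the point $z_1$ is inside $\gamma$ and $f(z)$ is outside. A shortest hyperbolic path from $z_1$ to $f(z)$ thus crosses $\gamma$ at some point $\xi$, and
$$\begin{aligned}d(z_1,\xi)+d(\xi,f(z))=d(z_1,f(z))&\le d(z_1,f(z_1))+d(z_1,z)\\&\le d(z_1,f(z_1))+d(z_1,\xi)+8\pi.\end{aligned}$$
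Cancelling $d(z_1,\xi)$ shows that $d(\xi,f(z))$ is bounded independently of $b$. By (4), $M(2|b|,f)=O(|b|)$, a contradiction.

*Assume instead that $f$ has a direct tract $D$.* By Liouville's theorem applied to $1/f$, we have $D\ne\mathbb C$. For large $b$, the circle $\gamma$ meets $D$ and surrounds a point outside $D$. Since $D$ is simply connected, $\gamma$ meets $\partial D$, where $|f|=R$.

The curve $f(\gamma)$ has hyperbolic length at most $8\pi$. Apply (4) with one fixed $b_0\in J$ in place of $b$, where $|b_0|>\max\{R,2|a|\}$. This bounds $|f|$ on $\gamma$ independently of $b$.

The function equal to $\log(|f|/R)$ in $D$ and to $0$ elsewhere is subharmonic and nonconstant in $\mathbb C$. It is uniformly bounded on the circles $\gamma$, and hence bounded in $\mathbb C$ by the maximum principle. This contradicts Liouville's theorem for subharmonic functions. ∎

*Remark.* In [BRS] a direct tract need not be simply connected. A function with such a tract satisfies $\log M(r,f)/\log r\to\infty$, by a theorem of Fuchs [BRS, Theorem 2.1]. So Theorem B(1) covers that definition too.

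## 4. Proof of Theorem B(2)

For large $r$ we have $\log^+M(r,f)\ge m(r,f)\ge\frac\delta2T(r,f)$. Hence $M(r,f)/r\to\infty$, and $TD(f)\subset L(f)$ by part 1. It remains to find the arc in $TD(f)$. We use a differential inequality for a weighted circular mean, in the style of Carleman.

We may assume that $TD(f)\ne\mathbb T$. Let $\ell$ be the greatest length of an arc in the closed set $TD(f)$, with $\ell=0$ if there is none. Fix
$$\beta>\ell/2,\qquad 0<\alpha<\frac{\arccos(1-\delta)}{\beta},\qquad c=\cos\alpha\beta\in(1-\delta,1).$$
It suffices to show that $\mu\ge\alpha$. Indeed, letting $\alpha$ and then $\beta$ tend to their limiting values gives
$$\mu\ell\ge2\arccos(1-\delta)=4\arcsin\sqrt{\delta/2}.$$

**The weight.** Every arc longer than $\ell$ contains a point outside $TD(f)$. So there are $\theta_0<\theta_1<\dots<\theta_q=\theta_0+2\pi$ with $e^{i\theta_j}\notin TD(f)$ and $\theta_{j+1}-\theta_j\le2\beta$.

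By the definition of $TD(f)$, there are $\varepsilon>0$ and $k\in\mathbb N$ such that $|f(z)|\le|z|^k$ for all large $z$ in the sectors $|\arg z-\theta_j|<\varepsilon$. Dividing $f$ by $z^k$ changes $T$ and $N$ by $O(\log r)$, and so preserves $\mu$ and $\delta$. We may therefore assume that
$$u(t,\theta)=\log^+|f(e^{t+i\theta})|$$
vanishes when $t$ is large and $|\theta-\theta_j|<\varepsilon$ for some $j$.

On each interval $[\theta_j,\theta_{j+1}]$ put
$$\varphi(\theta)=\cos\Big(\alpha\Big(\theta-\frac{\theta_j+\theta_{j+1}}2\Big)\Big)\in[c,1].$$
Modify $\varphi$ within distance $\varepsilon/2$ of the points $\theta_j$ so that it becomes smooth and $2\pi$-periodic, still with $c\le\varphi\le1$. Then $\varphi''u=-\alpha^2\varphi u$ for large $t$.

**The inequality.** Let $\langle\cdot\rangle$ denote the mean over $\theta$, and regard $T$ and $N$ as functions of $t=\log r$. Write $f=f_1/f_2$, with $f_1,f_2$ entire and without common zeros. Then $u=P-Q$, where
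$$P=\log\max\{|f_1|,|f_2|\},\qquad Q=\log|f_2|$$
are subharmonic functions of $t+i\theta$. By Jensen's formula, $\langle Q\rangle=N$ and $\langle P\rangle=T$, up to additive constants. So the continuous function
$$y=\langle\varphi u\rangle-(cT-N)$$
differs by a constant from $\langle(\varphi-c)P\rangle+\langle(1-\varphi)Q\rangle$.

If $W$ is $P$ or $Q$, and $\psi(\theta)\ge0$ is smooth and $2\pi$-periodic, then in the sense of distributions
$$\frac{d^2}{dt^2}\langle\psi W\rangle+\langle\psi''W\rangle=\langle\psi\,\Delta W\rangle\ge0.$$
Apply this to the pairs $(\varphi-c,P)$ and $(1-\varphi,Q)$, and add. For large $t$ we obtain
$$y''\ge-\langle\varphi''u\rangle=\alpha^2\langle\varphi u\rangle.\tag{6}$$

Since $c>1-\delta$, we have $N\le cT$ for large $t$. Therefore
$$y\le\langle\varphi u\rangle\le T,\qquad\langle\varphi u\rangle\ge c(T-N)\ge c(1-c)T\to\infty.$$
By (6), eventually $y''\ge1$ and $y''\ge\alpha^2y$.

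The first inequality shows that $y$ is eventually convex, and that $y$ and its right derivative $y'$ are eventually positive. The second shows that $e^{-\alpha t}(y'+\alpha y)$ is eventually nondecreasing. Hence $(e^{\alpha t}y)'\ge Ae^{2\alpha t}$ for some $A>0$ and all large $t$. Integrating gives
$$T\ge y\ge A'e^{\alpha t}=A'r^\alpha$$
for some $A'>0$ and all large $r$. Thus $\mu\ge\alpha$. ∎

## References

[A] L. V. Ahlfors, *Conformal Invariants: Topics in Geometric Function Theory*, McGraw-Hill, 1973.

[Ba] A. Baernstein II, Proof of Edrei's spread conjecture, *Proc. London Math. Soc.* (3) 26 (1973), 418–434.

[Be] W. Bergweiler, Iteration of meromorphic functions, *Bull. Amer. Math. Soc.* 29 (1993), 151–188.

[BRS] W. Bergweiler, P. J. Rippon and G. M. Stallard, Dynamics of meromorphic functions with direct or logarithmic singularities, *Proc. London Math. Soc.* 97 (2008), 368–400.

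[H] W. K. Hayman, *Meromorphic Functions*, Clarendon Press, 1964.

[HWY] J. Huang, J. Wang and X. Yao, The inverse problem for Julia limiting directions in the Eremenko–Lyubich class, arXiv:2610.39103 (2026).

[N] D. J. Newman, An entire function bounded in every direction, *Amer. Math. Monthly* 83 (1976), 192–193.

[Q] J. Qiao, On limiting directions of Julia sets, *Ann. Acad. Sci. Fenn. Math.* 26 (2001), 391–399.

[QW] L. Qiu and S. Wu, Radial distributions of Julia sets of meromorphic functions, *J. Aust. Math. Soc.* 81 (2006), 363–368.

[WY] J. Wang and X. Yao, Large scaled geometry of Julia sets of entire and meromorphic functions, arXiv:1805.07921 (2018).

[ZWH] J.-H. Zheng, S. Wang and Z.-G. Huang, Some properties of Fatou and Julia sets of transcendental meromorphic functions, *Bull. Austral. Math. Soc.* 66 (2002), 1–8.
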